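\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title[Minimal Hamiltonian circle actions of index three]{Minimal Hamiltonian circle actions of index three in dimension ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study closed symplectic ten-manifolds which have a Hamiltonian circle action with six fixed points and whose first Chern class is three times a generator. H.~Li asked whether such a manifold must have the cohomology ring of the adjoint variety of $G_2$, which has volume $18$. We answer this in the negative. We prove that the least possible volume is $12$, and we realize it on a linear section of the spinor tenfold. For K\"ahler manifolds, and for actions described by a complete graph, exactly three rings occur.
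\end{abstract}
\maketitle

\section{Introduction}

A Hamiltonian circle action on a closed connected symplectic manifold $(M,\omega)$ of dimension $2n$ has at least $n+1$ fixed points. We call it \emph{minimal} if it has exactly $n+1$. In this case $M$ has the cohomology groups of $\PP^n$. We rescale $\omega$ so that $x=[\omega]$ generates $H^2(M;\Z)$. The \emph{index} is the integer $k$ with $c_1(M)=kx$, and the \emph{volume} is $d=\int_Mx^n$.

Tolman \cite{T} proposed to determine the cohomology rings and Chern classes of such manifolds, as a symplectic counterpart of Petrie's conjecture \cite{P}. In dimension six she found four possibilities, one for each index. All of them are realized by Fano threefolds (McDuff \cite{McD}). In dimension eight only the ring and Chern classes of $\PP^4$ occur, by the work of Godinho and Sabatini \cite{GS} and of Jang and Tolman \cite{JT}. In any dimension, the indices $n+1$ and $n$ force the ring and Chern classes of the projective space and of the quadric, respectively (see \cite{H,L1} and \cite[theorems 2 and 3]{L3}). In all these cases the index determines the ring.

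The next case is dimension ten and index three. The example known in this context is the adjoint variety of $G_2$, a coadjoint orbit of volume $18$. Li \cite{L2} recovered its ring and Chern classes under hypotheses on the largest weight of the action. In \cite[theorem 1]{L3} she recovered them under the hypothesis $d=18$. Whether the index alone suffices is left open in \cite[section 1]{L3} and \cite[remark 5.13]{L2}.

We show that it does not. Let $\alpha_i$ be the generator of $H^{2i}(M;\Z)$ which is a positive multiple of $x^i$. In dimension ten the ring is described by the two integers $l,l'$ with
$$x^2=l\alpha_2\,,\qquad x^3=l'\alpha_3\,.$$
We call $(l,l')$ the \emph{type} of $M$. By Poincar\'e duality $d=ll'$. Our main result is the following.

\begin{thm*}
Consider minimal Hamiltonian circle actions of index three on ten-dimensional manifolds.
\begin{enumerate}[(1)]
\item Each row of the following table is realized by such an action.
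$$
\begin{array}{|c|c|l|}\hline
d&(l,l')&\text{total Chern class}\\ \hline
12&(1,12)&1+3\alpha_1+5\alpha_2+50\alpha_3+30\alpha_4+6\alpha_5\\
16&(2,8)&1+3\alpha_1+9\alpha_2+31\alpha_3+30\alpha_4+6\alpha_5\\
18&(3,6)&1+3\alpha_1+13\alpha_2+22\alpha_3+30\alpha_4+6\alpha_5\\ \hline
\end{array}
$$
\item Every such action has $d\ge12$. Its type determines its total Chern class. The type is either in the table or is one of
$$(1,24),\ (4,8),\ (2,24),\ (3,24),\ (4,24),\ (12,24)\,.$$
\item If $\omega$ is a K\"ahler form, or if the action has a complete graph (definition \ref{df:complete}), then the type is in the table.
\end{enumerate}
\end{thm*}

Thus ten is the smallest dimension in which the index fails to determine the ring. The three examples satisfy both hypotheses of (3), so under either hypothesis the classification is complete. For a general action we do not decide whether the six additional types in (2) occur. We also do not treat the indices one and two.

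The underlying varieties are Mukai fivefolds of genus $7$, $9$ and $10$ \cite{Mu}. The last two, and their symmetry groups, are classical (see \cite{IR} for genus $9$). The first is a special member of the family of linear sections of the spinor tenfold (cf.\ \cite{K}). We give its equations and its circle action explicitly. The Chern number identities of proposition \ref{pro:chern} come from the work of Libgober and Wood \cite{LW}, Sabatini \cite{S} and Li \cite[section 4.1]{L3}.

We work with equivariant indices. These are Laurent polynomials, and we extract information from their limits at zero and at infinity. This method goes back to Atiyah and Hirzebruch \cite{AH}, Kosniowski \cite{Ko} and Hattori \cite{H}. In section \ref{s:chern} it gives the Chern classes in terms of $d$, and integrality then leaves thirteen types. In section \ref{s:bounds} we use it to locate some of the weights at the extremal fixed points. The inequality between the arithmetic and geometric means, applied to the remaining weights, bounds the volume. The example of volume $12$ is constructed in section \ref{s:ex}. The other two are discussed in the appendix.

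\section{Tools}

Here we collect the known results that we need. Weights are taken with respect to an invariant almost complex structure compatible with $\omega$.

\subsection{Minimal actions}
We refer to \cite[sections 2 and 3]{T} for the following facts, and to \cite{H} for the vanishing of the sum of all weights.

\begin{thm}\label{tw:min}
Consider a minimal Hamiltonian circle action on $(M^{2n},\omega)$ of index $k$. Then $k>0$, and the fixed points can be numbered $p_0,\dots,p_n$ so that the multiset $W_i$ of weights at $p_i$ has exactly $i$ negative elements. For a suitable choice of the moment map, its values $\mu_i$ at the points $p_i$ have the following properties.
\begin{enumerate}[(a)]
\item We have $\mu_0<\dots<\mu_n$, the differences $\mu_j-\mu_i$ are integers, and
$$\sum_{w\in W_i}w=-k\mu_i\,,\qquad\sum_{i=0}^n\mu_i=0\,.$$
\item Write $x^i=d_i\alpha_i$. Then
$$\prod_{\substack{w\in W_i\\ w<0}}|w|=\frac1{d_i}\prod_{j<i}(\mu_i-\mu_j)\,,\qquad
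\prod_{\substack{w\in W_i\\ w>0}}w=\frac1{d_{n-i}}\prod_{j>i}(\mu_j-\mu_i)\,.$$
\item Let $Y_m(p_i)$ be the component through $p_i$ of the fixed set of $\Z/m\subset S^1$. It is a Hamiltonian submanifold, and its weights at $p_i$ are the elements of $W_i$ divisible by $m$. If it contains $p_j$, then $m$ divides $\mu_j-\mu_i$. The number of its negative weights at $p_i$ is at most the number of points $p_j\in Y_m(p_i)$ with $j<i$.
\end{enumerate}
\end{thm}

Reversing the action replaces $\mu_i$ by $-\mu_{n-i}$ and $W_i$ by $-W_{n-i}$. It does not change the index or the numbers $d_i$.

\begin{df}\label{df:complete}
A minimal action \emph{has a complete graph} if there are positive integers $w_{ij}$, for $i<j$, such that $w_{ij}$ divides $\mu_j-\mu_i$ and
$$W_i=\{-w_{ji}\;|\;j<i\}\cup\{w_{ij}\;|\;j>i\}$$
as multisets, for every $i$.
\end{df}

\subsection{Limits of Laurent polynomials}
Let $Y$ be a closed almost complex manifold with a circle action with isolated fixed points. Denote by $\lambda(p)$ the number of negative weights at a fixed point $p$. By the Atiyah--Singer fixed point formula, the left hand side of
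\begin{equation}\label{wyr:chi}
\sum_{p}\ \prod_{w\text{ at }p}\frac{1-yt^w}{1-t^w}=\sum_py^{\lambda(p)}
\end{equation}
is a Laurent polynomial in $t$, with value $\chi_{-y}(Y)$ at $t=1$. Its limits at $0$ and $\infty$ are finite, so it is constant. The limit at $0$ is the right hand side, which proves the formula \cite{Ko}.

The next lemma is a special case of the known pairing of smallest weights (cf.\ \cite{PL,JT}).

\begin{lem}\label{lem:pair}
Consider a minimal action. Suppose that $Y_m(p_i)$ has exactly one negative weight at $p_i$, that this weight is $-m$, and that $p_0\in Y_m(p_i)$. Then $m\in W_0$.
\end{lem}
\begin{proof}
Apply (\ref{wyr:chi}) to $Y=Y_m(p_i)$, all of whose weights are multiples of $m$. Let $n^\pm(p)$ be the multiplicity of the weight $\pm m$ at $p$. Expand at $t=0$ and take the coefficient of $t^m$. This gives
$$(1-y)\sum_{p}\left(n^+(p)\,y^{\lambda(p)}-n^-(p)\,y^{\lambda(p)-1}\right)=0\,,$$
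where $\lambda$ is computed in $Y$. The moment map of a closed connected Hamiltonian manifold with isolated fixed points has only one local minimum. So $p_0$ is the only point of $Y$ with $\lambda=0$. Setting $y=0$ we get
$$n^+(p_0)=\sum_{\lambda(p)=1}n^-(p)\ge1\,.\qedhere$$
\end{proof}

\begin{cor}\label{cor:first}
For every minimal action, $\mu_1-\mu_0\in W_0$ and $\mu_{n-1}-\mu_n\in W_n$.
\end{cor}
\begin{proof}
Since $d_1=1$, the negative weight at $p_1$ is $-m$, where $m=\mu_1-\mu_0$. By theorem \ref{tw:min} (c) the manifold $Y_m(p_1)$ contains $p_0$, so lemma \ref{lem:pair} applies. For the second claim, reverse the action.
\end{proof}

\begin{lem}[cf.\ \cite{H,S}]\label{lem:hilb}
For a minimal action of index three, the polynomial $P(s)=\int_Me^{sx}\operatorname{td}(M)$ satisfies $P(0)=1$ and $P(-1)=0$.
\end{lem}
\begin{proof}
The first equality is (\ref{wyr:chi}) at $y=0$. The action lifts to the line bundle with first Chern class $-x$. Up to a power of $t^{1/3}$, its equivariant index is
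$$f(t)=\sum_{i}\frac{t^{-\mu_i}}{\prod_{w\in W_i}(1-t^w)}\,.$$
So $f$ is a Laurent polynomial in $t^{1/3}$ and $f(1)=P(-1)$.

Let $\sigma_i^+$ and $\sigma_i^-$ be the sums of the absolute values of the positive and of the negative weights at $p_i$. Then $3\mu_i=\sigma_i^--\sigma_i^+$. The leading exponents of the $i$-th summand at $0$ and at $\infty$ are
$$\sigma_i^--\mu_i=\frac{2\sigma_i^-+\sigma_i^+}3>0\,,\qquad
-\sigma_i^+-\mu_i=-\frac{\sigma_i^-+2\sigma_i^+}3<0\,.$$
Both limits of $f$ vanish, so $f=0$.
\end{proof}

\section{Chern classes and possible types}\label{s:chern}

In this section and the next, $M$ has dimension ten and carries a minimal action of index three. Poincar\'e duality gives $\alpha_1\alpha_4=\alpha_2\alpha_3=\alpha_5$. Therefore
$$(d_0,\dots,d_5)=(1,1,l,l',d,d)\,,\qquad d=ll'\,.$$

\begin{pro}\label{pro:chern}
The total Chern class of $M$ is
$$1+3\alpha_1+C_2\alpha_2+C_3\alpha_3+30\alpha_4+6\alpha_5\,,$$
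where
$$C_2=3l+\frac{24}{l'}\,,\qquad C_3=\frac1l\left(98-\frac{576}d\right).$$
\end{pro}
\begin{proof}
We identify top degree classes with their integrals. The Euler characteristic is $c_5=6$. By (\ref{wyr:chi}) we have $\chi_{-y}(M)=1+y+\dots+y^5$. The Libgober--Wood identity \cite{LW} for the second derivative of this polynomial at $y=1$ reads
$$\sum_{i=0}^5\binom i2=\frac1{12}\left(25c_5+c_1c_4\right).$$
Thus $c_1c_4=90$ and $c_4=30\alpha_4$.

Put $r=s+\frac32$. Then $P(s)=\int_Me^{rx}\hat A(M)$ is an odd polynomial in $r$ which begins with
$$\frac d{120}\,r^5+\frac{2c_2x^3-9d}{144}\,r^3\,.$$
By lemma \ref{lem:hilb} it vanishes at $r=\frac12$ and equals $1$ at $r=\frac32$. Hence
$$P=r\left(r^2-\frac14\right)\left(\frac d{120}\left(r^2-\frac94\right)+\frac13\right).$$
Comparing the coefficients of $r^3$ gives $c_2x^3=3d+24$. Since $\alpha_2x^3=l'$, this is the formula for $C_2$.

Finally, the equality $P(0)=1$ says that
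$$-c_1^3c_2+3c_1c_2^2+c_1^2c_3-c_1c_4=1440\,.$$
Substitute $c_1=3x$ and $c_2=\frac{3d+24}d\,x^2$. We obtain
$$9c_3x^2=1530+27(3d+24)-\frac{9(3d+24)^2}d=9\left(98-\frac{576}d\right).$$
Since $\alpha_3x^2=l$, this is the formula for $C_3$.
\end{proof}

\begin{pro}\label{pro:list}
The type of $M$ is one of the nine types named in the main theorem, or one of $(1,2)$, $(1,4)$, $(1,6)$, $(1,8)$.
\end{pro}
\begin{proof}
The number $C_2$ is an integer, so $l'$ divides $24$. Now reduce modulo two. The only Wu classes of positive degree which can be nonzero are $v_2$ and $v_4$. Wu's formula gives
$$v_2=c_1=x\,,\qquad v_4=c_2+x^2=\frac{24}{l'}\,\alpha_2\,,\qquad c_3=Sq^2v_4\,.$$
There is no odd cohomology, so $x\alpha_2^2=Sq^2(\alpha_2^2)=0$. Thus the integer $\int_Mx\alpha_2^2=l'/l$ is even. Moreover, if $8$ does not divide $l'$, then $v_4=0$ and $C_3$ is even.

For $l=1$ we are left with $l'\in\{2,4,6,8,12,24\}$. For $l>1$ the pairs with $2l\,|\,l'\,|\,24$ are the following.
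$$
\begin{array}{|c|cccc|ccc|cc|cc|c|}\hline
l&2&2&2&2&3&3&3&4&4&6&6&12\\
l'&4&8&12&24&6&12&24&8&24&12&24&24\\ \hline
C_3&13&31&37&43&22&82/3&30&20&23&15&47/3&8\\ \hline
\end{array}
$$
The pairs $(3,12)$ and $(6,24)$ are excluded because $C_3$ is not an integer. The pairs $(2,4)$, $(2,12)$ and $(6,12)$ are excluded by the parity of $C_3$.
\end{proof}

\section{Bounds for the volume}\label{s:bounds}

The main result of this section removes the last four types of proposition \ref{pro:list}.

\begin{thm}\label{tw:lower}
The volume of $M$ is at least $12$.
\end{thm}

Put $h_j=\mu_j-\mu_0$. By theorem \ref{tw:min} (a) and (b),
\begin{equation}\label{wyr:p0}
\sum_{w\in W_0}w=\frac12\sum_{j=1}^5h_j\,,\qquad\prod_{w\in W_0}w=\frac1d\prod_{j=1}^5h_j\,,
\end{equation}
\begin{equation}\label{wyr:p5}
\sum_{w\in W_5}|w|=\frac12\sum_{j=0}^4(h_5-h_j)\,,\qquad\prod_{w\in W_5}|w|=\frac1d\prod_{j=0}^4(h_5-h_j)\,.
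\end{equation}
Corollary \ref{cor:first} identifies one weight at each of these two points. We need a second one.

\begin{lem}\label{lem:second}
If $l=1$ and $d\le8$, then $h_2\in W_0$.
\end{lem}
\begin{proof}
Put $g=h_2-h_1$ and let $-v,-v'$ be the negative weights at $p_2$. By theorem \ref{tw:min} we have $vv'=gh_2$, and each of $v,v'$ divides $g$ or $h_2$.

Suppose that one of them, say $v$, divides $g$. Then $v\le g$ and $v'\le h_2$, so $v=g$ and $v'=h_2$. Since $g<h_2$, the only negative weight of $Y_{h_2}(p_2)$ at $p_2$ is $-h_2$. This manifold does not contain $p_1$, so it contains $p_0$. Lemma \ref{lem:pair} gives $h_2\in W_0$.

It remains to rule out the case where neither $v$ nor $v'$ divides $g$. In this case both divide $h_2$, and we can write
$$v=ag\,,\qquad v'=bg\,,\qquad h_2=abg$$
with integers $a,b\ge2$. The manifolds $Y_v(p_2)$ and $Y_{v'}(p_2)$ do not contain $p_1$. By theorem \ref{tw:min} (c) each of them contains $p_0$ and has exactly one negative weight at $p_2$. In particular $a\ne b$, so $h_2\ge6g$. Lemma \ref{lem:pair} gives $v,v'\in W_0$. Neither is equal to $h_1$, because a common divisor of $h_1$ and $h_2$ divides $g$.

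So $h_1,v,v'$ are three distinct weights at $p_0$. By (\ref{wyr:p0}) the other two have sum
$$\frac12(h_3+h_4+h_5)+\frac g2-v-v'<\frac12(2h_4+h_5)$$
and product
$$\frac{h_3h_4h_5}{dg}>\frac34h_4h_5\,.$$
For $\rho=h_4/h_5$ the inequality of means gives $12\rho<(2\rho+1)^2$. This fails on the interval $[\frac17,1]$, so $h_4<h_5/7$.

Now consider the four weights at $p_5$ which remain after removing $h_4-h_5$. By (\ref{wyr:p5}) the sum of their absolute values is less than $2h_5$, so their product is less than $h_5^4/16$. But this product equals
$$\frac1d\prod_{j=0}^3(h_5-h_j)>\frac18\left(\frac67\right)^3h_5^4>\frac{h_5^4}{16}\,,$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{tw:lower}]
Suppose that $d<12$. By proposition \ref{pro:list} we have $l=1$ and $d\le8$. Apply corollary \ref{cor:first} and lemma \ref{lem:second} to the action and to its reverse. They give
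$$h_1,h_2\in W_0\,,\qquad h_4-h_5,\ h_3-h_5\in W_5\,.$$
The rest of the argument concerns real numbers, so we divide all weights and all $h_j$ by $h_5$. Put
$$s=\frac13(1+h_3+h_4-h_1-h_2)\in(0,1)\,,$$
$$A=h_3h_4\,,\qquad B=(1-h_1)(1-h_2)\,.$$
By (\ref{wyr:p0}) the remaining three weights at $p_0$ have sum $\frac32s$ and product $A/d$. By (\ref{wyr:p5}) the absolute values of the remaining three weights at $p_5$ have sum $\frac32s$ and product $B/d$. The inequality of means gives
\begin{equation}\label{wyr:AB}
\max(A,B)\le d\left(\frac s2\right)^3\le s^3\,.
\end{equation}

Since $h_2<h_3$, either $h_3>\frac12$ or $h_2<\frac12$. Thus $\max(A,B)>\frac14$, and (\ref{wyr:AB}) implies that $s>\frac12$. On the other hand
$$A+B=3s-1+(1-h_3)(1-h_4)+h_1h_2>3s-1\,.$$
Together with (\ref{wyr:AB}) this gives
$$0<2s^3-3s+1=(s-1)(2s^2+2s-1)\,,$$
which is false for $\frac12<s<1$.
\end{proof}

Propositions \ref{pro:chern} and \ref{pro:list} and theorem \ref{tw:lower} prove part (2) of the main theorem. The six additional types have $d\ge24$, so part (3) follows from the next proposition.

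\begin{pro}
If $\omega$ is a K\"ahler form, or if the action has a complete graph, then $d\le18$.
\end{pro}
\begin{proof}
In the first case $M$ is a Fano fivefold of Picard number one and index three. Such a fivefold has degree $2g-2$ with $g\le10$, by Mukai's classification \cite{Mu}, completed in \cite{Me}.

In the second case consider the fifteen positive integers $m_{ij}=(\mu_j-\mu_i)/w_{ij}$. The localization formula and proposition \ref{pro:chern} give
$$\sum_{i<j}m_{ij}=\sum_i(-\mu_i)\sum_{w\in W_i}\frac1w=\int_Mxc_4=30\,.$$
By theorem \ref{tw:min} (b), for each $i$ we have
$$\prod_{j<i}m_{ji}=d_i\,,\qquad\prod_{j>i}m_{ij}=d_{5-i}\,.$$
So the product of all fifteen numbers is $d^3$, and $m_{01}=m_{45}=1$. The inequality of means for the other thirteen gives
$$d^3\le\left(\frac{28}{13}\right)^{13}=2^{13}\left(1+\frac1{13}\right)^{13}<2^{15}\,.$$
Thus $d<32$, and only the type $(1,24)$ remains to be excluded. If $l=1$, then also $m_{02}=m_{12}=m_{34}=m_{35}=1$. The other nine numbers have sum $24$, so $d\le(24/9)^3<19$.
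\end{proof}

\section{Example: A section of the spinor tenfold}\label{s:ex}

In this section we show that the bound of theorem \ref{tw:lower} is attained. We use the following standard description of the spinor tenfold $\Sigma\subset\PP(\Lambda^{\rm ev}\C^5)=\PP^{15}$ (see \cite{Mu,K}).
\begin{itemize}
\item It is smooth of complex dimension $10$ and degree $12$. The hyperplane class $H$ generates $H^2(\Sigma;\Z)$, and $c_1(\Sigma)=8H$.
\item The homogeneous coordinates $z_I$ are indexed by the subsets $I\subset\{0,1,2,3,4\}$ of even cardinality. All sixteen coordinate points $e_I$ lie on $\Sigma$.
\item Call $J$ \emph{near} $I$ if the symmetric difference $I\triangle J$ has two elements, and \emph{far from} $I$ if it has four. The ten functions $z_J/z_I$ with $J$ near $I$ identify $\Sigma\cap\{z_I\ne0\}$ with $\C^{10}$. The five functions $z_J/z_I$ with $J$ far from $I$ are quadratic forms (Pfaffians) in these coordinates.
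\end{itemize}

Let $\C^*$ act on $\C^5$ with weights $0,1,2,3,4$. The induced action preserves $\Sigma$, and the basis vector indexed by $I$ has weight $\operatorname{wt}(I)=\sum_{i\in I}i$. Each of the weights $0,1,2,8,9,10$ occurs once, and each of the weights $3,\dots,7$ occurs twice. Define $X\subset\Sigma$ by equating the coordinates of equal weight:
\begin{equation}\label{wyr:X}
z_{03}=z_{12}\,,\quad z_{04}=z_{13}\,,\quad z_{14}=z_{23}\,,\quad z_{24}=z_{0123}\,,\quad z_{34}=z_{0124}\,.
\end{equation}

\begin{pro}\label{pro:X}
The variety $X$ is a smooth connected fivefold. With the Fubini--Study form, the action of $S^1\subset\C^*$ on $X$ is a minimal Hamiltonian action of index three and type $(1,12)$. It has a complete graph.
\end{pro}
\begin{proof}
In each equation $z_J=z_{J'}$ of (\ref{wyr:X}) the set $J'$ is far from $J$. So all ten coordinates of the chart $z_J\ne0$ vanish on the line through $e_J$ and $e_{J'}$. Hence this line meets $\Sigma$ only in $e_J$ and $e_{J'}$. It follows that the fixed points of $\Sigma$ are the coordinate points. Exactly six of them satisfy (\ref{wyr:X}), namely those of weight $0,1,2,8,9,10$.

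Two distinct sets which are both far from $I$ are near each other, because two distinct four-element subsets of a five-element set have a symmetric difference of size two. Hence, at a fixed point $e_I\in X$, each equation of (\ref{wyr:X}) involves at least one of the ten local coordinates. No coordinate occurs in two equations, so the five differentials are linearly independent at $e_I$.

The set of points of $X$ at which these differentials are dependent is closed and $\C^*$-invariant. If it were nonempty it would contain a fixed point. So the intersection is transversal, and $X$ is smooth of dimension five. By the Lefschetz hyperplane theorem $X$ is connected and $x=H_{|X}$ generates $H^2(X;\Z)$. Adjunction gives $c_1(X)=3x$, and the volume is $\deg\Sigma=12$. The circle acts by unitary matrices, so the action is Hamiltonian. Proposition \ref{pro:list} gives the type.

To get the weights of $X$ at $e_I$, take the numbers $\operatorname{wt}(J)$ for $J$ near $I$, remove one copy of each of $3,\dots,7$, and subtract $\operatorname{wt}(I)$. The result is:
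$$
\begin{array}{|c|c|r|l|}\hline
&I&\mu_i&W_i\\ \hline
p_0&\varnothing&-5&1,\,2,\,4,\,3,\,5\\
p_1&01&-4&-1,\,1,\,7,\,2,\,3\\
p_2&02&-3&-2,\,-1,\,1,\,7,\,4\\
p_3&0134&3&-4,\,-7,\,-1,\,1,\,2\\
p_4&0234&4&-3,\,-2,\,-7,\,-1,\,1\\
p_5&1234&5&-5,\,-3,\,-4,\,-2,\,-1\\ \hline
\end{array}
$$
Assign the entries in the row of $p_i$, in the order listed, to the points $p_j$ with $j\ne i$. Their absolute values are integers $w_{ij}$ as in definition \ref{df:complete}.
\end{proof}

\begin{rem}
The volume can be checked from the table by localization:
$$\int_Xx^5=2\left(\frac{5^5}{120}-\frac{4^5}{42}+\frac{3^5}{56}\right)=12\,.$$
The largest weight is $7$. This is consistent with the result of \cite{L2} that index three and largest weight $5$ force the ring of the adjoint variety of $G_2$.
\end{rem}

\section{Appendix: The examples of volume 16 and 18}

We check that the remaining two rows of the table in the main theorem are realized by K\"ahler actions with a complete graph. By propositions \ref{pro:chern} and \ref{pro:list} it is enough to find such minimal actions of index three and of volumes $16$ and $18$. Together with proposition \ref{pro:X} this proves part (1).

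\subsection{Volume 16}
The Lagrangian Grassmannian $LG(3,6)\subset\PP^{13}$ has complex dimension $6$, degree $16$ and index $4$ (see \cite{IR}). Let $\C^*$ act symplectically on $\C^6$ with weights $\pm t_1,\pm t_2,\pm t_3$, where $(t_1,t_2,t_3)=(1,2,-3)$. The fixed points are the eight coordinate Lagrangian subspaces, indexed by $\epsilon\in\{+,-\}^3$. The Pl\"ucker vector of $\epsilon$ has weight $\sum\epsilon_it_i$.

A chart at $\epsilon$ is the space of symmetric $3\times3$ matrices, with weights $-\epsilon_it_i-\epsilon_jt_j$ for $i\le j$. In this chart the Pl\"ucker coordinate $z_{\epsilon'}$ is, up to sign, the principal minor on the positions where $\epsilon'$ differs from $\epsilon$.

The hyperplane section $z_{+++}=z_{---}$ is invariant, because both coordinates have weight zero. Its fixed points are the other six points $\epsilon$, whose weights are $\pm2t_i$. At each of them one side of the equation is a diagonal entry and the other is a $2\times2$ minor. So the section is smooth at its fixed points, and therefore everywhere. It has index three and volume $16$.

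Let $\{i,j,k\}=\{1,2,3\}$. The tangent weights of the section at the point of weight $2t_i$ are
$$2t_j\,,\quad2t_k\,,\quad t_j-t_i\,,\quad t_k-t_i\,,\quad-t_i\,.$$
Assign them to the points of weight $-2t_k$, $-2t_j$, $2t_j$, $2t_k$, $-2t_i$, respectively. At the point of weight $-2t_i$ all signs are reversed. This is a complete graph, and the quotients $m_{ij}$ at each vertex are $1,1,2,2,4$.

\subsection{Volume 18}
The adjoint variety of $G_2$ has complex dimension $5$, index three and volume $18$ (see \cite{Mu,L2}). The fixed points of a generic circle in the maximal torus are the six long roots. The weights at a long root $\theta$ are the roots $-\beta$ with $(\beta,\theta)>0$. The reflections $s_\beta$ in these five roots send $\theta$ to the five other long roots, and $s_\beta\theta-\theta$ is a positive integer multiple of $-\beta$. Assigning $-\beta$ to the point $s_\beta\theta$ gives a complete graph.

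\end{document}
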